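\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\ut}{\underline t}
\newcommand{\uy}{\underline y}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[An elementary proof of the Spiegelungssatz]{An elementary proof of the Spiegelungssatz for function field $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reflection principle of Angl\`es and Tavares Ribeiro, at every place and in any number of variables. Only the formal properties of the Carlitz exponential and logarithm are assumed. We also obtain their pseudo-cyclicity and pseudo-nullity theorems from a single triangular matrix.
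\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the arithmetic of function fields over finite fields, reflection principles serve as a partial substitute for a functional equation of Goss $L$-series. Angl\`es and Taelman found such a principle for the class modules of the Carlitz module (\cite{AT}). Angl\`es and Tavares Ribeiro then found one for the $L$-series themselves (\cite{ATR}, sections 6 and 7). The purpose of this article is to derive the latter result from two elementary identities.

Let $A=\F_q[\theta]$ and let $A_{+,n}$ be the set of its monic elements of degree $n$. For $s\geq 1$ and indeterminates $\ut=(t_1,\ldots,t_s)$ and $z$, we set:
$$S_n=\sum_{a\in A_{+,n}}\frac{a(t_1)\cdots a(t_s)}{a},\qquad L(\ut;z)=\sum_{n\geq 0}S_nz^n.$$
Let $P$ be a prime of $A$, that is, a monic irreducible polynomial, and let $d$ be its degree. We write $L_P(\ut;z)$ for the same series with the multiples of $P$ left out.

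We describe the result for $s=1$ and $t=t_1$. Two $P$-adic $L$-series are involved. The first, $L_P(t)$, is the derivative of $L_P(t;z)$ at its trivial zero $z=1$. The second, $\mathcal L_P(t)$, is a norm of Pellarin's series (\cite{PEL}), formed with a place above $P$ in the role of the infinite place. The Spiegelungssatz is the identity (Theorem \ref{thm1}):
$$\frac{b_d(t)\mathcal L_P(t)}{\pi_P}\cdot\frac1P\log_{C^\dag,P}\Big(\sum_{k=1}^dk(P,k)b_k(t)\omega_P(t)\Big)=P(t)L_P(t).$$
Here $b_k(t)=\prod_{j=0}^{k-1}(t-\theta^{q^j})$, and the $(P,k)$ are the coefficients of the Carlitz polynomial $C_P$. The symbols $\log_{C^\dag,P}$, $\omega_P$ and $\pi_P$ denote $P$-adic counterparts of the Carlitz logarithm, the Anderson--Thakur function and the Carlitz period. The formulas for $s\geq2$ are in Theorem \ref{thm2}, and those at the place $\infty$ are in Corollary \ref{cor1}.

The proof in \cite{ATR} uses Anderson's log-algebraicity theorem (\cite{AND}), Pellarin's formula, and a separate theorem on the $P$-adic convergence of $L_P(\ut;z)$. It differentiates an identity of operators and evaluates the result at a generating series of Carlitz torsion points. That series lies outside the disc of convergence of the logarithm, and it is transcendental over the algebra in which the theorem is stated. For $s\geq2$, results of \cite{AP} and \cite{APTR} are needed as well. More recently, Lucas proved $P$-adic class formulas for general Anderson modules, also in several variables (\cite{LUC}; see also \cite{CGL}). These rest on Taelman's theory of units and class modules. We know of no other proof of the Spiegelungssatz itself.

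Our proof for $s=1$ consists of the following two identities, where $\log_z$ is a formal deformation of the Carlitz logarithm:
$$S_0+\cdots+S_n=\prod_{j=1}^n\frac{t-\theta^{q^j}}{\theta-\theta^{q^j}},\qquad
PL_P(t;z)=\sum_{k=0}^{d}(z^k-z^d)\log_z\big((P,k)b_k(t)\big).$$
The first is checked at $n+1$ points. It computes $\mathcal L_P(t)$, and it implies the second. In the second, the term $k=d$ is zero, and every other $(P,k)$ is divisible by $P$. So each remaining logarithm is an entire function. The convergence of $L_P(t;z)$, its trivial zero and its derivative can therefore all be read off from one line. We use no torsion points, no larger algebra and no class formula. For $s\geq2$ the same cancellation also gives the integrality of the Anderson--Stark unit that appears in the statement.

Several ingredients are known, although we prove all that we use. The finite product is recorded in \cite{PP}, section 2.1 (see also \cite{PER}). The idea of differentiating the functional equation of $\log_z$ comes from \cite{ATR}. Proposition \ref{prop1} is due to Angl\`es, Pellarin and Tavares Ribeiro (\cite{APTR}). Our proof of it follows Anderson's method, as \cite{APTR2} does, but works directly in the variables $\ut$ and so needs no Banach space of functions on torsion points. Lemma \ref{lem5} is contained in \cite{AP} and \cite{APTR}. What we add is the observation that, once the cancellation is made before $z$ is specialized, these few computations suffice.

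The last section concerns the other result announced in the abstract of \cite{ATR}. The several variable versions $H_s$ of Taelman's class module (\cite{TAE}) are pseudo-cyclic or pseudo-null, according to the class of $s$ modulo $q-1$ (see also \cite{ATR2}). The two cases are treated separately in \cite{ATR}, by means of the class formula, Anderson--Stark units, and a specialization at $\ut=0$. We show that this specialization alone gives both (Theorem \ref{thm3}). The non-vanishing theorem and the interpolation of Gauss--Thakur sums in \cite{ATR} are not needed here, and we do not discuss them.

\section{Preliminaries}

\subsection{Background on the Carlitz module}
Let $K=\F_q(\theta)$, and let $K\{\{\tau\}\}$ be the ring of twisted power series, with $\tau c=c^q\tau$. The Carlitz module is the morphism of $\F_q$-algebras $a\mapsto C_a$ on $A$ with $C_\theta=\theta+\tau$. Set:
$$\ell_n=\prod_{j=1}^n(\theta-\theta^{q^j}),\qquad D_n=\prod_{j=0}^{n-1}(\theta^{q^n}-\theta^{q^j}).$$
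We quote only the following facts (\cite{GOS}, chapter 3): the series $\log_C=\sum_n\ell_n^{-1}\tau^n$ and $\exp_C=\sum_nD_n^{-1}\tau^n$ are inverse to each other in $K\{\{\tau\}\}$, and $\log_CC_a=a\log_C$ for all $a\in A$.

Let $v_P$ be the valuation with $v_P(P)=1$. Since $\theta-\theta^{q^j}$ is squarefree, we have $v_P(\ell_n)\leq n$. Write $C_P=\sum_{k=0}^d(P,k)\tau^k$. Then:
\begin{equation}\label{cong}
(P,d)=1,\qquad (P,k)\in PA\quad\text{for }0\leq k<d.
\end{equation}
Indeed $(P,0)=P$, the relation $C_PC_\theta=C_\theta C_P$ gives $(\theta^{q^k}-\theta)(P,k)=(P,k-1)^q-(P,k-1)$, and $P$ does not divide $\theta^{q^k}-\theta$ for $0<k<d$.

Set $R=\F_q[\ut]$ and $\bP=P(t_1)\cdots P(t_s)$. In all the rings below, $\tau$ fixes $\ut$ and $z$ and raises scalars to the $q$th power. Put:
$$\sigma=(t_1-\theta)\cdots(t_s-\theta)\tau,\qquad\text{so that}\qquad\sigma^n=b_n(t_1)\cdots b_n(t_s)\tau^n.$$
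As $\sigma c=c^q\sigma$ for $c\in K$, we may substitute $z\sigma$ for $\tau$ in any identity of $K\{\{\tau\}\}$. Thus
$$\log_z=\sum_{n\geq0}\frac{z^n}{\ell_n}\sigma^n,\qquad\exp_z=\sum_{n\geq0}\frac{z^n}{D_n}\sigma^n$$
are mutually inverse $R[[z]]$-linear maps of $K[\ut][[z]]$, and:
\begin{equation}\label{fe}
P\log_z(x)=\log_z\Big(\sum_{k=0}^d(P,k)z^k\sigma^k(x)\Big).
\end{equation}

\subsection{$L$-functions}
Removing the multiples of $P$ from the sum gives:
\begin{equation}\label{euler}
PL_P(\ut;z)=(P-\bP z^d)L(\ut;z).
\end{equation}

\begin{lemma}\label{lem1}
Let $s=1$. For all $n\geq0$:
$$S_0+\cdots+S_n=\prod_{j=1}^n\frac{t-\theta^{q^j}}{\theta-\theta^{q^j}}.$$
Consequently $S_n=b_n(t)/\ell_n$, that is, $L(t;z)=\log_z(1)$.
\end{lemma}
\begin{proof}
The left side has degree at most $n$ in $t$, and its value at $t=\theta$ is $1+q+\cdots+q^n=1$. For $1\leq j\leq n$, its value at $t=\theta^{q^j}$ is:
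$$-\sum_{a\in A,\ \deg a\leq n}a^{q^j-1}=-\sum_{c_0,\ldots,c_n\in\F_q}\ \prod_{k=0}^{j-1}\Big(\sum_{i=0}^nc_i\theta^{iq^k}\Big)^{q-1}.$$
The product has degree less than $(n+1)(q-1)$ in $c_0,\ldots,c_n$. In each of its monomials some $c_i$ has exponent less than $q-1$, so the sum is zero. This proves the first formula. Subtracting the formulas for $n$ and $n-1$ gives the second.
\end{proof}

For a power $Q$ of $q$, we define in $\F_Q[y_1,\ldots,y_s][[Z]]$:
$$\mathcal L(\F_Q;\uy;Z)=\sum_{a\in\F_Q[\theta]\text{ monic}}\frac{a(y_1)\cdots a(y_s)}{a(1/Z)},$$
$$\omega(\F_Q;y;Z)=\prod_{j\geq0}(1-yZ^{Q^j})^{-1},\qquad\pi(\F_Q;Z)=\prod_{j\geq1}(1-Z^{Q^j-1})^{-1}.$$
Apply Lemma \ref{lem1} over $\F_Q$, with $\theta=1/Z$ and $t=y$. The $j$th factor of the product becomes $(1-yZ^{Q^j})/(1-Z^{Q^j-1})$. Letting $n$ tend to infinity, we get Pellarin's formula:
\begin{equation}\label{pel}
\frac{\mathcal L(\F_Q;y;Z)\,\omega(\F_Q;y;Z)}{\pi(\F_Q;Z)}=\frac1{1-yZ}.
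\end{equation}

\section{The $P$-adic logarithm and the function $\omega_P$}

This section defines the objects of \cite{ATR} that occur in the statements. Let $\mathbb C_P$ be a completed algebraic closure of the $P$-adic completion of $K$. Let $\zeta\in\F_{q^d}\subset\mathbb C_P$ be the root of $P$ with $v_P(\theta-\zeta)>0$. Denote by $\mathcal A$ the completion of $\mathbb C_P[\ut,1/\bP]$ for the Gauss valuation $v_P$, and by $\mathcal A^0$ and $\mathcal A^{00}$ the subsets where $v_P\geq0$ and $v_P>0$. Then $\mathcal A^0/\mathcal A^{00}=\overline{\F_q}[\ut,1/\bP]$. An element of $\mathcal A^0$ is a unit as soon as its reduction is one. This applies to $t_i-\theta$ and to $P^n-\bP^n$ for $n\geq 1$.

Set $\sigma_0=(t_1-\zeta)\cdots(t_s-\zeta)\tau$. Let $\phi:A[\ut]\to\mathcal A^0\{\tau\}$ be the morphism of $R$-algebras with $\phi_\theta=\theta+\sigma_0$. For $s=1$ it is denoted by $C^\dag$. The series $\log_\phi=\sum_n\ell_n^{-1}\sigma_0^n$ converges on $\mathcal A^{00}$, because its $n$th term at $x$ has valuation at least $q^nv_P(x)-n$. On $\mathcal A^{00}$ it satisfies $\log_\phi\phi_a=a\log_\phi$ for all $a\in A[\ut]$.

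\begin{lemma}\label{lem2}
The map $\log_\phi$ has a unique additive extension $\log_{\phi,P}:\mathcal A^0\to\mathcal A$ such that $\log_{\phi,P}\phi_a=a\log_{\phi,P}$ for all $a\in A[\ut]$.
\end{lemma}
\begin{proof}
Let $x\in\mathcal A^0$, and choose $n\geq1$ such that $\tau^{dn}$ fixes the reduction of $x$. By \eqref{cong}, $\phi_P\equiv\sigma_0^d=\bP\tau^d\pmod P$. So $a=P^n-\bP^n$ is a unit of $\mathcal A$ with $\phi_a(x)\in\mathcal A^{00}$, and we must set:
$$\log_{\phi,P}(x)=a^{-1}\log_\phi(\phi_a(x)).$$
Any other $a'\in A[\ut]$ with these two properties gives the same value, as one sees by comparing both with $aa'$. Since one $a$ can serve for finitely many $x$, additivity and the functional equation follow from those of $\log_\phi$.
\end{proof}

The displayed formula is the one by which \cite{ATR} extends the logarithm. Next, set:
$$\omega_P(t)=\prod_{j\geq0}\frac{t-\zeta^{q^j}}{t-\theta^{q^j}},\qquad\Omega_P=\omega_P(t_1)\cdots\omega_P(t_s)\in(\mathcal A^0)^\times.$$
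Shifting the index gives $(t-\zeta)\tau(\omega_P(t))=(t-\theta)\omega_P(t)$. Hence:
\begin{equation}\label{conj}
\sigma_0(\Omega_Px)=\Omega_P\,\sigma(x)\qquad\text{for all }x\in\mathcal A.
\end{equation}

\begin{lemma}\label{lem3}
If $x\in PA[\ut,z]$, then $\log_z(x)$ is an entire function on $\mathbb C_P^{s+1}$, and:
$$\Omega_P\cdot\log_z(x)|_{z=1}=\log_{\phi,P}(\Omega_P\,x|_{z=1}).$$
\end{lemma}
\begin{proof}
The polynomial $z^n\sigma^n(x)/\ell_n$ has valuation at least $q^n-n$, and its total degree in $\ut,z$ is at most $\deg x+(s+1)n$. So the sum over $n$ is entire. The formula holds term by term by \eqref{conj}, since $\Omega_P\,x|_{z=1}\in\mathcal A^{00}$.
\end{proof}

Finally, for $f\in\F_{q^d}[\uy][[Z]]$, put:
$$N_P(f)=\prod_{i=0}^{d-1}\tau^i\Big(f\big(\tfrac1{t_1-\zeta},\ldots,\tfrac1{t_s-\zeta};\theta-\zeta\big)\Big)\in\mathcal A^0.$$
By definition, $\mathcal L_P(\ut)=N_P(\mathcal L(\F_{q^d};\uy;Z))$ and
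$$\pi_P=N_P(\pi(\F_{q^d};Z))=\prod_{i=0}^{d-1}\prod_{j\geq1}\big(1-(\theta-\zeta)^{q^{dj+i}-q^i}\big)^{-1}.$$
The map $N_P$ is multiplicative, and the substitution sends $1-yZ^{q^{dj}}$ to $(t-\theta^{q^{dj}})/(t-\zeta)$. Therefore $N_P(\omega(\F_{q^d};y;Z))=\omega_P(t)$ and $N_P(1-yZ)=b_d(t)/P(t)$. Applying $N_P$ to \eqref{pel} gives:
\begin{equation}\label{mirror}
\frac{b_d(t)\mathcal L_P(t)}{\pi_P}=\frac{P(t)}{\omega_P(t)}.
\end{equation}

\section{The Spiegelungssatz}

All the factors in Theorems \ref{thm1} and \ref{thm2} lie, by construction, in the closed $\tau$-stable subring $\F_{q^d}[\ut,1/\bP]((P))$ of $\mathcal A$.

\subsection{The case $s=1$}

\begin{theorem}\label{thm1}
The series $L_P(t;z)$ is entire on $\mathbb C_P^2$ and vanishes at $z=1$. Its derivative $L_P(t)=\frac{d}{dz}L_P(t;z)|_{z=1}$ satisfies:
$$\frac{b_d(t)\mathcal L_P(t)}{\pi_P}\cdot\frac1P\log_{C^\dag,P}\Big(\sum_{k=1}^dk(P,k)b_k(t)\omega_P(t)\Big)=P(t)L_P(t).$$
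\end{theorem}
\begin{proof}
Put $c_k=(P,k)b_k(t)=(P,k)\sigma^k(1)$. The operator $\theta+\sigma$ acts on $\F_q[t]$ as multiplication by $t$, so $\sum_{k=0}^dc_k=P(t)$. By \eqref{euler}, Lemma \ref{lem1} and \eqref{fe}:
$$PL_P(t;z)=P\log_z(1)-z^d\log_z(P(t))=\sum_{k=0}^{d-1}(z^k-z^d)\log_z(c_k).$$
For $k<d$ we have $c_k\in PA[t]$, so Lemma \ref{lem3} applies to each term. Thus $L_P(t;z)$ is entire and vanishes at $z=1$. Differentiating there, we get:
\begin{align*}
P\omega_P(t)L_P(t)&=\sum_{k=0}^{d}(k-d)\log_{C^\dag,P}(c_k\omega_P(t))\\
&=\log_{C^\dag,P}\Big(\sum_{k=1}^dkc_k\omega_P(t)\Big)-dP(t)\log_{C^\dag,P}(\omega_P(t)).
\end{align*}
By \eqref{conj}, $C^\dag_{\theta-t}(\omega_P(t))=0$. Since $\theta-t$ is a unit, Lemma \ref{lem2} shows that the last term is zero. It remains to multiply by \eqref{mirror}.
\end{proof}

\subsection{The case $s\geq2$}
The role of the constant $1$ is now played by the Anderson--Stark unit:
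$$u=u(\ut;z)=\exp_z(L(\ut;z))\in K[\ut][[z]].$$
We allow $s=1$ until Theorem \ref{thm2}; in that case $u=1$. Consider the operator:
$$\delta=\sum_{k=0}^d(P,k)z^k\sigma^k-\bP z^d.$$
Since $L(\ut;z)=\log_z(u)$, formulas \eqref{fe} and \eqref{euler} give:
\begin{equation}\label{key}
PL_P(\ut;z)=\log_z(\delta(u)).
\end{equation}
Let $A_{(P)}$ be the localization of $A$ at $P$, and let $O=A_{(P)}[\ut][[z]]$.

\begin{lemma}\label{lem4}
We have $\delta(O)\subset PO$ and $\delta(A[\ut,z])\subset PA[\ut,z]$.
\end{lemma}
\begin{proof}
Modulo $P$, the map $\tau^d$ is the identity on these two rings, and $b_d(t)\equiv P(t)$. So $\sigma^d$ is multiplication by $\bP$ modulo $P$. Now use \eqref{cong}.
\end{proof}

We also need one estimate at infinity. Let $\T=R((1/\theta))$ be the Tate algebra in $\ut$ over $\F_q((1/\theta))$, with $v_\infty(\theta)=-1$. Put $L(\ut)=\sum_nS_n\in\T$ and $m=\frac{s-q}{q-1}\in\mathbb Q$. Counting degrees in $\theta$, we find for $x\in\T\setminus\{0\}$:
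\begin{equation}\label{val}
\begin{aligned}
v_\infty\Big(\frac{\sigma^j(x)}{D_j}\Big)&=q^j(v_\infty(x)+j)-s\,\frac{q^j-1}{q-1}\\
&=v_\infty(x)+(q^j-1)(v_\infty(x)-m)+\sum_{i=1}^j(q^j-q^i).
\end{aligned}
\end{equation}
By the first line, $\Exp=\sum_jD_j^{-1}\sigma^j$ is a continuous $R$-linear map of $\T$. It satisfies $\Exp(\theta x)=(\theta+\sigma)\Exp(x)$. By the second line, $\Exp-1$ raises valuations by at least $1$ on
$$\mathcal N=\{x\in\T,\ v_\infty(x)>m\}.$$
Hence $\Exp$ maps $\mathcal N$ bijectively onto itself.

\begin{proposition}\label{prop1}
We have $u\in A[\ut,z]$ and $u(\ut;1)=\Exp(L(\ut))$.
\end{proposition}
\begin{proof}
The map $E=P^{-1}\log_z\circ\,\delta$ of $K[\ut][[z]]$ is $\F_q[[z]]$-linear and is the identity modulo $z$. It preserves $O$, by Lemma \ref{lem4} and because $v_P(P^{q^n}/\ell_n)\geq1$. By successive approximation in $z$, it is bijective both on $K[\ut][[z]]$ and on $O$. By \eqref{key}, $E(u)=L_P(\ut;z)\in O$, so $u\in O$. This holds for every $P$, whence $u\in A[\ut][[z]]$.

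The coefficient of $z^n$ in $u$ is $\sum_{j+k=n}\sigma^j(S_k)/D_j$. Since $v_\infty(S_k)\geq k$, formula \eqref{val} gives:
$$v_\infty\big(\sigma^j(S_k)/D_j\big)>q^j\Big(j+k-\frac s{q-1}\Big).$$
For $n\geq s/(q-1)$ this coefficient is thus an element of $A[\ut]$ of positive valuation, so it is zero. The same bound shows that the double series is summable, which gives the value at $z=1$.
\end{proof}

When $s\equiv1\pmod{q-1}$, the number $m$ is an integer, and we set:
$$\Pi=\frac{\theta^{-m}\,\pi(\F_q;1/\theta)}{\omega(\F_q;t_1;1/\theta)\cdots\omega(\F_q;t_s;1/\theta)}\in\theta^{-m}+\mathcal N.$$

\begin{lemma}\label{lem5}
Let $s\geq2$ and $s\equiv1\pmod{q-1}$. Then $\Exp$ has kernel $A[\ut]\Pi$ and image $\mathcal N$. Moreover $u(\ut;1)=0$, and $L(\ut)/\Pi$ is an element of $A[\ut]$, monic of degree $m$ in $\theta$.
\end{lemma}
\begin{proof}
Since $(-1)^s=-1$ in $\F_q$, the product defining $\Pi$ gives $\sigma(\Pi)=c\,\Pi$, where $c=-\theta^q\pi(\F_q;1/\theta)^{q-1}$. This also holds for $s=1$, and $c$ does not depend on $s$. Therefore $\Exp(\Pi)/\Pi$ does not depend on $s$. For $s=1$ we have $\Pi=(\theta-t)L(t)$ by \eqref{pel}, and $\Exp(L(t))=1$, so $\Exp(\Pi)=(\theta+\sigma-t)(1)=0$.

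Thus $\Exp$ vanishes on $A[\ut]\Pi$. As $\T=A[\ut]\Pi\oplus\mathcal N$, the kernel and the image are as stated. For $s\geq2$ we have $m\geq0$, so $u(\ut;1)=\Exp(L(\ut))$ lies in $A[\ut]\cap\mathcal N=\{0\}$. Hence $L(\ut)\in A[\ut]\Pi$. The leading term of $L(\ut)/\Pi$ is $\theta^m$, because that of $L(\ut)$ is $1$.
\end{proof}

The lemma may be applied over $\F_Q$. It shows that, for $s\geq2$ and $s\equiv1\pmod{Q-1}$,
$$B(\F_Q;\uy;Z):=\frac{\mathcal L(\F_Q;\uy;Z)\prod_{i=1}^s\omega(\F_Q;y_i;Z)}{\pi(\F_Q;Z)}$$
is a polynomial in $1+Z\F_Q[\uy,Z]$. For $Q=q^d$ we set:
\begin{equation}\label{BP}
B_P(\ut)=N_P(B(\F_{q^d};\uy;Z))=\frac{\mathcal L_P(\ut)\,\Omega_P}{\pi_P}.
\end{equation}
Let $e=1$ if $s\equiv1\pmod{q-1}$, and $e=0$ otherwise. Put:
$$u_s=\Big(\frac d{dz}\Big)^eu(\ut;z)\Big|_{z=1},\qquad U(\ut)=\Omega_P\,u_s.$$

\begin{theorem}\label{thm2}
Let $s\geq2$. The series $L_P(\ut;z)$ is entire on $\mathbb C_P^{s+1}$, and $L_P(\ut)=(\frac d{dz})^eL_P(\ut;z)|_{z=1}$ satisfies:
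$$\bP L_P(\ut)=\Big(\prod_{i=1}^s\frac{b_d(t_i)\mathcal L_P(t_i)}{\pi_P}\Big)\Big(1-\frac{\bP}P\Big)\log_{\phi,P}(U(\ut)).$$
If $s\equiv1\pmod{q^d-1}$, then also:
$$B_P(\ut)L_P(\ut)=\frac{\mathcal L_P(\ut)}{\pi_P}\Big(1-\frac{\bP}P\Big)\log_{\phi,P}(U(\ut)).$$
\end{theorem}
\begin{proof}
By Proposition \ref{prop1} and Lemma \ref{lem5}, $u=(z-1)^ew$ with $w\in A[\ut,z]$ and $w|_{z=1}=u_s$. Then \eqref{key} reads:
$$PL_P(\ut;z)=(z-1)^e\log_z(\delta(w)).$$
By Lemma \ref{lem4}, we may apply Lemma \ref{lem3} to $\delta(w)$. So $L_P(\ut;z)$ is entire. By \eqref{conj}, $\Omega_P\,\delta(w)|_{z=1}=\phi_{P-\bP}(U(\ut))$. Therefore:
$$P\,\Omega_PL_P(\ut)=\log_{\phi,P}\big(\phi_{P-\bP}(U(\ut))\big)=(P-\bP)\log_{\phi,P}(U(\ut)).$$
Eliminating $\Omega_P$ with \eqref{mirror} gives the first formula, and with \eqref{BP} the second.
\end{proof}

\section{The case of the place $\infty$}

As in \cite{ATR}, we take $P=\theta$ and transport everything by the continuous isomorphism $\iota$ which sends $\theta$ to $1/\theta$ and fixes $\ut$. It commutes with $\tau$. Here $d=1$ and $\zeta=0$, so $\phi_\theta$ becomes $1/\theta+t_1\cdots t_s\tau$, and $\log_{\phi,P}$ becomes the extended logarithm $\log_{\phi,\infty}$ of this operator.

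Let $\lambda_\theta$ be a $(q-1)$th root of $-\theta$. The Carlitz period and the Anderson--Thakur function are $\widetilde\pi=\theta\lambda_\theta\,\pi(\F_q;1/\theta)$ and $\omega(t)=\lambda_\theta\,\omega(\F_q;t;1/\theta)$. From the definitions:
$$\iota(\pi_P)=\frac{\widetilde\pi}{\theta\lambda_\theta},\qquad\iota(\omega_P(t))=\frac{\omega(1/t)}{\lambda_\theta},\qquad\iota(\mathcal L_P(\ut))=L\big(\tfrac1{t_1},\ldots,\tfrac1{t_s}\big).$$
Put $U_\infty=\iota(U)$, $B_\infty=\iota(B_P)$ and, with the convention $0^0=1$:
$$\mathcal L_\infty(\ut)=\iota(L_P(\ut))=\sum_{k\geq0}k^e\sum_{a\in A_{+,k},\ a(0)\neq0}\frac{a(t_1)\cdots a(t_s)}{a(1/\theta)}.$$
Applying $\iota$ to Theorems \ref{thm1} and \ref{thm2}, we obtain:

\begin{corollary}\label{cor1}
The following identities hold in $\F_q[\ut,\frac1{t_1\cdots t_s}]((\frac1\theta))$.

\noindent 1) For $s=1$:
$$L\big(\tfrac1t\big)\log_{C^\dag,\infty}\Big(\big(t-\tfrac1\theta\big)\frac{\omega(1/t)}{\lambda_\theta}\Big)=\frac{t\,\widetilde\pi}{\theta\lambda_\theta(\theta t-1)}\,\mathcal L_\infty(t).$$
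2) For $s\geq2$:
$$\Big(\prod_{i=1}^s\frac{(\theta t_i-1)\lambda_\theta L(1/t_i)}{\widetilde\pi}\Big)(1-\theta t_1\cdots t_s)\log_{\phi,\infty}(U_\infty(\ut))=t_1\cdots t_s\,\mathcal L_\infty(\ut).$$
3) For $s\geq2$ and $s\equiv1\pmod{q-1}$:
$$\frac{\theta\lambda_\theta L(\frac1{t_1},\ldots,\frac1{t_s})}{\widetilde\pi}(1-\theta t_1\cdots t_s)\log_{\phi,\infty}(U_\infty(\ut))=B_\infty(\ut)\,\mathcal L_\infty(\ut).$$
\end{corollary}

\section{Application to class modules}

\subsection{Pseudo-cyclicity and pseudo-nullity}
Let $s\geq2$. The generic class module is:
$$H_s=\frac{\T}{A[\ut]+\Exp(\T)}.$$
It is an $A[\ut]$-module, with $\theta$ acting as $\theta+\sigma$. Let $n$ be the least integer with $n\geq m$. Then $n\geq0$ and $(q-1)n<s-1$. Let $h$ be the class of $\theta^{-n}$ in $H_s$. The only property of $\Exp(\T)$ used in the next proof is that it contains $\mathcal N$.

\begin{theorem}\label{thm3}
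The $R$-module $H_s$ is finitely generated, and there exists $\Delta\in R$ with $\Delta(0)=1$ such that $\Delta H_s\subset A[\ut]h$. In particular, $H_s$ has a cyclic $A[\ut]$-submodule whose quotient is finitely generated and torsion over $R$. If $s\not\equiv1\pmod{q-1}$, then $\Delta H_s=\{0\}$.
\end{theorem}
\begin{proof}
Since $n+1>m$, the $R$-module $H_s$ is a quotient of
$$V=\T/\big(A[\ut]+\theta^{-n-1}R[[1/\theta]]\big),$$
which is free with basis $\theta^{-n},\ldots,\theta^{-1}$. Let $\Delta$ be the determinant, in this basis, of the Laurent polynomials:
$$x_i=(\theta+\sigma)^i(\theta^{-n}),\qquad0\leq i<n.$$
Their classes lie in $A[\ut]h$, so $\Delta H_s\subset A[\ut]h$ by Cramer's rule.

At $\ut=0$, the operator $\theta+\sigma$ sends $\theta^k$ to $\theta^{k+1}+(-1)^s\theta^{s+qk}$. For $k\geq-n$ we have $s+qk>k+1$. By induction, $x_i|_{\ut=0}\in\theta^{i-n}(1+\theta A)$. The matrix is therefore unitriangular at $\ut=0$, and $\Delta(0)=1$.

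If $s\not\equiv1\pmod{q-1}$, then $n>m$. Hence $\theta^{-n}\in\mathcal N$ and $h=0$.
\end{proof}

\subsection{Comparison with the module of units}
In \cite{ATR}, pseudo-cyclicity is realized by a specific map, which we now recover. Set:
$$U_s=\{x\in\T,\ \Exp(x)\in A[\ut]\},\qquad\Exp^{(1)}=\sum_{j\geq1}\frac{j}{D_j}\sigma^j.$$

\begin{corollary}\label{cor2}
Let $s\geq2$ and $s\equiv1\pmod{q-1}$. Then $\Exp^{(1)}$ induces an injective morphism of $A[\ut]$-modules $U_s/A[\ut]L(\ut)\to H_s$, whose cokernel is killed by $\Delta$.
\end{corollary}
\begin{proof}
Here $n=m$. By Lemma \ref{lem5}, $H_s=V$ and $U_s=\ker\Exp=A[\ut]\Pi$. By the same lemma, $U_s/A[\ut]L(\ut)$ is free over $R$ with basis $\theta^i\Pi$, $0\leq i<m$.

Differentiating $\exp_z\theta=(\theta+z\sigma)\exp_z$ at $z=1$, coefficient by coefficient, gives $\Exp^{(1)}\theta=(\theta+\sigma)\Exp^{(1)}+\sigma\Exp$. So $\Exp^{(1)}:U_s\to H_s$ is $A[\ut]$-linear. It kills $L(\ut)$, because:
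$$u_s=\sum_{j,k\geq0}(j+k)\frac{\sigma^j(S_k)}{D_j}=\Exp^{(1)}(L(\ut))+\Exp\Big(\sum_{k\geq0}kS_k\Big).$$
By \eqref{val}, $\sigma^j(\Pi)/D_j\in\mathcal N$ for $j\geq2$. Hence:
$$\Exp^{(1)}(\Pi)=\Exp^{(1)}(\Pi)-\Exp(\Pi)\equiv-\Pi\equiv-\theta^{-m}\pmod{\mathcal N}.$$
Thus $\theta^i\Pi$ is sent to the class of $-x_i$, and the map has determinant $\pm\Delta\neq0$.
\end{proof}

\end{document}
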